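\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\bB}{\mathbf B}
\newcommand{\bX}{\mathbf X}
\newcommand{\ba}{\mathbf a}
\newcommand{\sP}{\mathsf P}
\newcommand{\dil}{\mathrm{dil}}
\newcommand{\var}{\mathrm{var}}

\title{$\epsilon$-Strong Simulation of Differential Equations Driven by\\ Fractional Brownian Motion with the Optimal Cost Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Y$ solve a stochastic differential equation on $[0,1]$ driven by a multidimensional fractional Brownian motion with Hurst index $H$. For every $H\in(1/4,1)$ and every $\eta>0$ we give an algorithm whose output is a piecewise constant path $\hat Y_\epsilon$ satisfying
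\[
\sup_{t\in[0,1]}|Y(t)-\hat Y_\epsilon(t)|\le\epsilon
\]
almost surely, and whose expected cost is $O(\epsilon^{-1/H-\eta})$. The tolerance can be lowered adaptively for the same path $Y$. The exponent $1/H$ is optimal whenever the diffusion coefficient is nonzero at the starting point. The algorithm of Chen, Dong and Ni requires $H>1/2$ and has an exponent above $1/(2H-1)$. For $H<1/2$ our exponent is also smaller than the exponent $1/(2H-1/2)$ of the standard schemes, which carry no deterministic error bound.
\end{abstract}

\section{Introduction}
Let $B=(B^1,\dots,B^d)$ be a fractional Brownian motion (fBM) with Hurst index $H$. Its components are independent centered Gaussian processes that start at zero and satisfy $\E|B^i(t)-B^i(s)|^2=|t-s|^{2H}$. We study the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dY(t)=\mu(Y(t))\,dt+\sigma(Y(t))\,dB(t),\qquad Y(0)=y_0,\quad t\in[0,1].
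\end{equation}
For $H>1/2$ this is a Young equation. For $1/4<H\le1/2$ it is a rough differential equation driven by the canonical lift of $B$. For $H\le 1/4$ and $d\ge2$ the canonical lift does not exist \cite{CQ}.

An $\epsilon$-strong simulation algorithm produces a path $\hat Y_\epsilon$, on a probability space that also carries $Y$, such that
\begin{equation}\label{goal}
\sup_{0\le t\le1}|Y(t)-\hat Y_\epsilon(t)|\le\epsilon\quad\text{a.s.}
\end{equation}
It is \emph{tolerance-enforced} if the user, having seen $\hat Y_\epsilon$, can ask for a smaller tolerance for the same $Y$. Chen, Dong and Ni \cite{CDN} gave such an algorithm for $H>1/2$. Its cost is of order $\epsilon^{-1/(2\alpha-1)}$ in probability, for any $\alpha\in(1/2,H)$. This exponent tends to infinity as $H$ decreases to $1/2$.

We cover the whole range of $H$ and determine the optimal exponent. For every $H\in(1/4,1)$ and $\eta>0$, Theorem~\ref{main} gives a tolerance-enforced algorithm satisfying \eqref{goal} with
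\[
\E[\text{cost}]=O(\epsilon^{-1/H-\eta}).
\]
The coefficients need $\lfloor1/H\rfloor+1$ bounded derivatives, which for $H>1/2$ is the assumption of \cite{CDN}. No ellipticity or bracket condition is imposed. Conversely, if $\sigma(y_0)\ne0$, then a piecewise affine path satisfying \eqref{goal} has at least $c\epsilon^{-1/H}$ pieces on average (Theorem~\ref{lower}). Up to the factor $\epsilon^{-\eta}$, simulating the solution thus costs no more than writing it down. The method also simulates the L\'evy area of $B$ over $[0,1]$, or any finite set of its iterated integrals, to within $\epsilon$ at expected cost $O(\epsilon^{-\eta})$ (Corollary~\ref{area}).

As in \cite{CDN}, cost counts uniform random numbers and operations on real numbers. We allow arithmetic, comparisons, integer parts, $\exp$, $\log$, $\cos$, and evaluations of the coefficients and their derivatives. The program contains finitely many constants, none depending on $\epsilon$. These constants are very large, and we have not implemented the algorithm. We do not know whether the factor $\epsilon^{-\eta}$ can be removed.

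We use the following notation. Adding a zero column to $\sigma$ if necessary, we assume $d\ge2$. For $L\ge2$, let $G$ be the free step-$L$ nilpotent group inside the truncated tensor algebra over $\R^d$, and let $\mathfrak g_1\oplus\dots\oplus\mathfrak g_L$ be its Lie algebra. The \emph{signature} $S(x)_{s,t}\in G$ collects the iterated integrals of $x$ over $[s,t]$ up to order $L$, and $S(x)=S(x)_{0,1}$. We write $\bB_{s,t}$, or $\bB_J$ for an interval $J$, for the signature of the lift of $B$. For $g\in G$ with levels $g^{(l)}$, let $|g|$ be the Euclidean norm and $\|g\|=\max_{l\ge1}|g^{(l)}|^{1/l}$. The dilation $\dil_c$ multiplies level $l$ by $c^l$. Let $\ell(g)$ be the component of $\log g$ in $\mathfrak g_2\oplus\dots\oplus\mathfrak g_L\cong\R^D$. Then $g$ is determined by its increment $g^{(1)}$ and $\ell(g)$. For a polynomial map $P$, $|P|$ is the Euclidean norm of its coefficients.

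Let $\cD_n$ be the set of closed dyadic intervals of length $2^{-n}$ in $[0,1]$; we call $n$ their \emph{generation}. The linear interpolation of $x$ at their endpoints is $x^{(n)}$. The path $x$ \emph{rescaled to} $J$ is $t\mapsto|J|^{-H}\{x(\inf J+t|J|)-x(\inf J)\}$, and its signature is the \emph{rescaled signature} on $J$. Total variation is denoted by $\|\cdot\|_\var$. Constants $c,C$ depend only on fixed parameters and may change from line to line.

Section~\ref{sec:idea} explains the idea. Section~\ref{sec:exp} develops an expansion of fBM, and Section~\ref{sec:alg} uses it to simulate signatures. Section~\ref{sec:sde} treats the SDE and the lower bound, and Section~\ref{sec:mlmc} gives an application to multilevel Monte Carlo. The technical lemmas are proved in the Appendix.

\subsection{Literature review}
The notion of \emph{$\epsilon$-strong simulation} goes back to Beskos, Peluchetti and Roberts \cite{BPR}. Blanchet, Chen and Dong \cite{BCD} treated multidimensional Brownian SDEs by combining rough path estimates with a search for the last ``record-breaker''. The paper \cite{CDN}, which is the closest to ours, carries this approach over to fBM. We keep from these works the strategy of finding a last exceptional level and then using a pathwise estimate. Exact sampling of Brownian diffusions is studied in \cite{BZ,BJL}. We know of no earlier $\epsilon$-strong algorithm for \eqref{sde} with $H<1/2$.

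For $H<1/2$, \emph{discretization schemes} based on $n$ increments of $B$ converge at essentially the rate $n^{-(2H-1/2)}$ \cite{DNT,FR,LT}. For these schemes the rate is sharp because of the L\'evy area \cite{NTU}. Accuracy $\epsilon$ then needs about $\epsilon^{-1/(2H-1/2)}$ steps. At $H=0.3$, for example, this exponent is $10$ and ours is $10/3$. We are not aware of an earlier method with a smaller exponent than these schemes, even for the mean square error.

For Brownian motion, Davie \cite{Davie} and Flint and Lyons \cite{FL} passed the corresponding barrier by \emph{coupling} the areas with simpler variables that have the same low moments. Their bounds are in the mean and use independent increments. We follow the same principle. Our substitutes are cubature formulas in the sense of Lyons and Victoir \cite{LV}, computed by the Carath\'eodory recombination of Litterer and Lyons \cite{LL}; see \cite{Pass} for cubature for fBM with $H>1/2$. Absorbing a perturbation into nondegenerate Gaussian directions is a standard device of Malliavin calculus. We also use lazy acceptance tests \cite{Dev}, the two-coin algorithm \cite{GLR}, and a splitting of transition kernels in the manner of Nummelin \cite{Num}. The bound on the expected cost relies on the tail estimate of Cass, Litterer and Lyons \cite{CLL}.

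\section{Basic idea}\label{sec:idea}
If $LH>1$, the step-$L$ Euler scheme on $2^n$ cells has an error of about $2^{-nH}$. It is therefore enough to simulate the signatures of the cells at a cost close to $2^n$, together with a bound on the roughness of $B$ within the cells.

We construct a Markov chain $\Xi_0,\Xi_1,\dots$ with three properties.
\begin{itemize}
\item[C1)] Each $\Xi_k$ has an explicit product law and assigns signatures to the cells of a generation $n_k$. These signatures converge in law to those of $B$.
\item[C2)] If $\Xi_k$ passes a test and step $k$ is not \emph{marked}, then $\Xi_{k+1}$ passes the test and gives the cells almost the same signatures as $\Xi_k$.
\item[C3)] The marks are independent and have summable probabilities. The last marked step can therefore be drawn at the start.
\end{itemize}
The signatures then converge almost surely, at a known speed from a known stage on. Their limit \emph{defines} $B$.

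The state $\Xi_k$ contains the Gaussian coefficients of $B$ down to a scale slightly below the cells. All finer oscillations are represented by \emph{proxies}, which are discrete variables with the correct moments up to a high order. One step of the chain replaces each proxy by more Gaussian coefficients and finer proxies. This alone would change the signature of a cell too much. We cancel the change by moving a few Gaussian coefficients inside the cell, called its \emph{reservoir}. Since the moments agree, this move has almost no effect on the law. The remaining discrepancy is corrected exactly, and the correction is needed only at marked steps.

\section{A local expansion of fBM}\label{sec:exp}
We use the following consequence of \cite[Theorem 1]{FR}. For $H>1/4$ there is $\beta\in(0,H]$ such that, for all $r<\infty$ and $m\ge0$,
\begin{equation}\label{WZ}
\Bigl\|\sup_{s<t}|S(B^{(m)})_{s,t}-\bB_{s,t}|\Bigr\|_{L^r}\le C_r2^{-\beta m}.
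\end{equation}
Any positive $\beta$ will do.

\subsection{Validity of the expansion}
For $\lambda=(j,i,a)\in\mathbb Z^2\times\mathbb N$, put $\phi_\lambda(t)=2^{-jH}\phi_a(2^jt-i)$ with $\phi_a$ as in the next lemma. We call $2^{-j}[i,i+3]$ the \emph{support} of $\lambda$ and $j$ its \emph{level}. We say that $\lambda$ is \emph{inside} $J$ if its support is contained in $J$.

\begin{lemma}\label{expansion}
There are smooth functions $\phi_1,\phi_2,\dots$ supported in $[0,3]$, with $\|\phi_a\|_{C^r}=O(a^{-s})$ for all $r$ and $s$, that have the following properties.
\begin{itemize}
\item[(a)] If the $\xi_\lambda$ are independent standard normal vectors in $\R^d$, then
\begin{equation}\label{series}
\sum_\lambda\xi_\lambda\{\phi_\lambda(t)-\phi_\lambda(0)\}
\end{equation}
is an fBM.
\item[(b)] Fix $\varsigma>0$. Given $\epsilon$, one can compute in $O(\epsilon^{-\varsigma})$ operations continuous functions $\tilde\phi_a$ supported in $[0,3]$ with $\sum_a\|\phi_a-\tilde\phi_a\|_\infty\le\epsilon$. They vanish for $a>C\epsilon^{-\varsigma}$, and they are piecewise polynomials of bounded degree on a dyadic grid with $O(\epsilon^{-\varsigma})$ points.
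\item[(c)] There are distinct paths $h_1,\dots,h_{m_0}$, each a coordinate vector times some $\phi_\lambda$ with $\lambda$ inside $[0,1]$, such that the polynomial
\[
\Delta^0(\zeta)=\det\frac{\partial\,\ell(S(\sum_i\zeta_ih_i))}{\partial(\zeta_1,\dots,\zeta_D)}
\]
is not identically zero.
\end{itemize}
\end{lemma}

\subsection{Convergence analysis}
Fix $\delta\in(0,1/100)$ and $A\ge10$. Put $\theta=\beta\delta/(20L^2D^2)$, and let $p\ge60/\theta$ be an even integer. Starting from a large integer $n_0$, define
\begin{gather*}
n_{k+1}=\lceil(1+\delta)n_k\rceil,\qquad N_k=\lceil(A+100L^2)n_k/\beta\rceil,\qquad l_k=\lceil4N_k/\min(H,1-H)\rceil,\\
R_k=2^{\lceil\theta n_k\rceil},\qquad 2^{b_k}=R_k^{2LD+2},\qquad \varrho_k=R_k^{-8L^2D^2},\qquad\kappa_k=R_k^{-L-2},\qquad\tau_k=2^{-50n_k}.
\end{gather*}
We drop the subscript $k$ when it is clear.

At stage $k$ we use Lemma~\ref{expansion}(b) with accuracy $2^{-2l_k}$. Choose a nondecreasing integer sequence $q=q_k=O(2^{\varsigma n_k})$ that bounds $l_k$, the cost of that lemma, the number of grid points, and every $a$ with $\tilde\phi_a\ne0$. The exponents hidden in the notation $q^{O(1)}$ depend only on $d,L,p$. We choose $\varsigma$ so small that all these powers are $O(2^{\delta n_k})$. The constant $n_0$ is chosen last, so inequalities that hold for large $n_k$ hold for all $k$.

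Let $\cI_k$ be the set of indices with $|j|\le l_k$ and $a\le q_k$ whose support meets $(0,1)$. The \emph{stage-$k$ series} is \eqref{series} restricted to $\cI_k$, with $\tilde\phi_a$ in place of $\phi_a$.

\begin{lemma}\label{moments}
Let $J\in\cD_g$ and $T\ge1$. Consider \eqref{series} with coefficients $\xi'_\lambda$ that satisfy $\|\xi'_\lambda\|_{L^r}\le C_rT$ for all $r<\infty$. The following bounds hold in every $L^r$. Parts (a) and (b) hold surely if all $|\xi'_\lambda|\le CT$.
\begin{itemize}
\item[(a)] At each time, the stage-$k$ series is within $CT2^{-4N_k}$ of the full series.
\item[(b)] Let $h$ be the sum of the terms not inside $J$, rescaled to $J$. Then $\|h\|_\var\le CT$ and $\|h-h^{(m)}\|_\var\le CT2^{-mH}$ for all $m\ge0$.
\item[(c)] Suppose that $\xi'_\lambda=\xi_\lambda$ for all but at most $D$ of the indices inside $J$, where the $\xi_\lambda$ are independent standard normal vectors. For $g\le m\le N_k$, let $S^{k,m}$ be the rescaled signature on $J$ of the generation-$m$ interpolation of the stage-$k$ series. Then for $k'\ge k$ and $m\le m'\le N_{k'}$,
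\[
|\dil_{1/T}S^{k,m}|\le C,\qquad|\dil_{1/T}S^{k,m}-\dil_{1/T}S^{k',m'}|\le C2^{-\beta(m-g)}.
\]
If $\xi'=\xi$, then $S^{k,m}$ converges in $L^r$ to the rescaled signature on $J$ of the fBM \eqref{series} as $k,m\to\infty$.
\end{itemize}
\end{lemma}

\subsection{Proxies}
The \emph{outer path} $x_J$ of a dyadic interval $J$ is the sum of the stage-$k$ terms not inside $J$, rescaled to $J$. All outer paths lie in one space of small dimension. Indeed, suppose that the $\tilde\phi_a$ are polynomials of degree at most $s$ between consecutive multiples of $2^{-e}$. Let $V$ be the space of continuous $\R^d$-valued paths that start at zero and are polynomials of degree at most $s$ between consecutive points of
\[
\{i2^{-l},\ 1-i2^{-l}:\ 0\le i\le3\cdot2^e,\ 0\le l\le l_k+e\}\cap[0,1].
\]
Then $\dim V=q^{O(1)}$, and rescaling to either half of $[0,1]$ maps $V$ into itself. A term that is not inside $J$ either vanishes on $J$ or has an endpoint of $J$ in its support. Hence $x_J\in V$.

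An index \emph{belongs to} $J$ if it is inside $J$ but not inside either half $J'$, $J''$. At most $q^{O(1)}$ indices of $\cI_k$ belong to $J$. The outer paths $x_{J'}$ and $x_{J''}$ are linear functions of $x_J$ and of the coefficients belonging to $J$.

Let $J\in\cD_g$ with $g\le N_k$. For $x\in V$, add to $x$ the rescaled sum of the stage-$k$ terms inside $J$, interpolate at generation $N_k-g$, and call the signature $\ba_J(x)$. Then $\ba_J:V\to G$ is a random polynomial of degree at most $L$. Its law depends only on $k$ and $g$, and it is independent of $x_J$. We have $\ba_J(x)=\exp(x(1))$ if $g=N_k$. Otherwise, by Chen's identity,
\begin{equation}\label{rec}
\ba_J(x_J)=\dil_{2^{-H}}\bigl[\ba_{J'}(x_{J'})\,\ba_{J''}(x_{J''})\bigr].
\end{equation}

\begin{lemma}\label{proxy}
In $q^{O(1)}$ operations one can compute a probability law on $q^{O(1)}$ possible values of $\ba_J$ under which the coefficients of the polynomial have the same joint moments as those of $\ba_J$, up to order $Lp$.
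\end{lemma}

A \emph{proxy} is a sample from this law, and we denote it by $\ba_J$ too. We will often use the following consequence: if a quantity is a polynomial of degree at most $Lp$ in each proxy, its expectation does not change when the proxies are replaced by the Gaussian terms that they represent.

\section{Simulation algorithm}\label{sec:alg}
The aim of this section is the following theorem.

\begin{theorem}\label{sig}
Let $H\in(1/4,1)$, $L\ge2$, $A\ge10$ and $\delta\in(0,1/100)$. There is an algorithm that outputs at stage $k=0,1,\dots$ elements $\bX^k_I\in G$, $I\in\cD_{n_k}$, and that announces a random stage $k^*$ on reaching it. Write $\bX^k_{s,t}$ for the product of the $\bX^k_I$ between grid points $s<t$. There is an fBM $B$ on the same probability space such that:
\begin{itemize}
\item[(a)] the cost of going from stage $k$ to stage $k+1$ has $L^2$ norm at most $C2^{(1+10\delta)n_k}$;
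\item[(b)] $\PP(k^*>k)\le C2^{-40n_k}$;
\item[(c)] almost surely, $|\bX^k_{s,t}-\bB_{s,t}|\le2^{-An_k}$ for all $k\ge k^*$ and all grid points $s<t$ of generation $n_k$;
\item[(d)] almost surely, $\|\bB_{s,t}\|\le(t-s)^{H-2\delta}$ whenever $0<t-s\le2^{-n_{k^*}}$.
\end{itemize}
\end{theorem}

\subsection{States and the test}
At stage $k$, the intervals of generations $n_k<n_k+b_k<n_{k+1}$ are called \emph{cells}, \emph{blocks} and \emph{leaves}, respectively. The state $\Xi_k$ consists of independent variables of two kinds:
\begin{itemize}
\item a standard normal vector $\xi_\lambda$ for each $\lambda\in\cI_k$ that is not inside a leaf;
\item a proxy for each leaf.
\end{itemize}
We store some of the normal variables in a special form. In each block $Q$, consider the copies of $h_1,\dots,h_{m_0}$ under the affine map from $[0,1]$ to $Q$. They are not inside leaves, because $n_{k+1}-n_k-b_k$ is large. We write their coefficients as
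\begin{equation}\label{split}
\sqrt{1-\varrho^2}\,\zeta_{Q,i}+\varrho z_{Q,i}\quad(i\le D),\qquad\zeta_{Q,i}\quad(i>D),
\end{equation}
and store the independent standard normal vectors $\zeta_Q$ and $z_Q$. The vector $z_Q$ is the \emph{reservoir} of $Q$. We call this joint law of the stored variables the \emph{product law}, and call the stored scalar normal variables \emph{coordinates}.

The state gives each leaf $J$ the rescaled signature $\ba_J(x_J)$. Undoing the scaling and multiplying, we obtain a signature $\bX^k_J$ for every dyadic $J$ of generation at most $n_{k+1}$. The state also determines the stage-$k$ series at the endpoints of the leaves. Let $\bar\bX^k_J$ be the signature of the linear interpolation of these values. It does not involve the proxies.

For a block $Q$ in a cell $I$, replace $\varrho z_Q$ in \eqref{split} by a variable $v\in\R^D$. Let $F_Q(v)$ and $\bar F_Q(v)$ be the values of $\ell$ at the rescaled versions of $\bX^k_I$ and $\bar\bX^k_I$. These are polynomials in $v$ of degree at most $L$. Let $\Delta_Q$ be the Jacobian determinant, at $v=0$, of $\ell$ applied to the rescaled version of $\bar\bX^k_Q$. It depends on no reservoir and no proxy.

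\begin{lemma}\label{hermite}
There are a fixed polynomial $\mathsf H$ of degree at most $LD$ and computable numbers $c_k$ with a nonzero limit such that the expectation of $\Delta_Q\mathsf H(\zeta_Q)$ over $\zeta_Q$ is $c_k$, whatever the values of the other variables.
\end{lemma}

Put $Z_Q=\Delta_Q\mathsf H(\zeta_Q)/c_k-1$, and let $\E'$ denote expectation over the proxies. The \emph{penalty} of a cell $I$ is
\[
\Gamma_I=\sum_\chi\Bigl(\frac\chi R\Bigr)^p+\Bigl(2^{1-b}\sum_QZ_Q\Bigr)^p+\sum_Q\Bigl\{\frac{|\bar F_Q|^p}{R^{(L+1)p}}+\frac{|F_Q-\bar F_Q|^p+\E'|F_Q-\bar F_Q|^p}{\varrho^{2p}}\Bigr\},
\]
where $\chi$ runs over the coordinates inside $I$ and $Q$ over the blocks in $I$. This is a nonnegative polynomial in the state. We call $\Xi_k$ \emph{good} if all its coordinates lie in $[-R_k,R_k]$ and $\Gamma_I\le1$ for every cell.

\begin{lemma}\label{penalty}
\begin{itemize}
\item[(a)] Fix values in $[-R,R]$ for the coordinates that are not inside $I$. The expectation of $\Gamma_I$ over the remaining variables is at most $2^{-58n}$.
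\item[(b)] Suppose that $\Xi_k$ is good. Let $Q\subset I$ maximize $|\Delta_Q|$, and let $\Lambda$ be the derivative of $\bar F_Q$ at $0$. Then $\Lambda$ is invertible with $\|\Lambda^{-1}\|\le R^{5L^2D^2}$. Moreover, $\|\bX^k_I\|\le CR^{L+1}2^{-nH}$.
\end{itemize}
\end{lemma}

\subsection{Change of measure}
Let $\gamma$ be the standard normal law on $\R^D$. In this subsection and in the proof of Lemma~\ref{swap}, vectors in $\R^D$ carry the maximum norm. Let $\sP_0$ and $\sP_1$ be two probability laws, with expectations $\E_0$ and $\E_1$. Suppose that each outcome $\omega$ determines a polynomial map $u_\omega:\R^D\to\R^D$ of degree at most $L$ and a number
\[
W_\omega\ge\tau/2+(|u_\omega|/\kappa)^p.
\]
Consider the condition
\begin{itemize}
\item[(M)] $\E_0W\le\tau$ and $\E_1W\le\tau$, and each joint moment of order less than $p$ of the coefficients of $u/\kappa$ differs by at most $\tau$ between $\sP_0$ and $\sP_1$.
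\end{itemize}

\begin{lemma}\label{swap}
Under (M) there is a randomized map $(z,\omega)\mapsto(z',\omega')$ that sends $\gamma\otimes\sP_0$ exactly to $\gamma\otimes\sP_1$. Among its random inputs is a uniform variable $U$ with the following property. If $|z|\le R$, $W_\omega\le1$ and $U>C\tau$, then
\[
W_{\omega'}\le1,\qquad|z'|\le R+2,\qquad|z'+u_{\omega'}(z')-z-u_\omega(z)|\le2^{1-N}.
\]
The procedure takes $\E_iW$ and the moments in (M) as inputs. It makes calls that sample from $\sP_i$ or from $W\sP_i/\E_iW$ and evaluate $u$ and $W$. When $(z,\omega)\sim\gamma\otimes\sP_0$, the number of calls is $O(1)$ and the number of other operations is $O(N)$, in every $L^r$.
\end{lemma}

We now define one step of the chain. Cells, blocks and leaves refer to stage $k$. The leaves are the cells of stage $k+1$.

\begin{algo}[Step $k$]\label{step}\leavevmode
\begin{enumerate}
\item Draw the coordinates with indices in $\cI_{k+1}\setminus\cI_k$ that are not inside a leaf. Generate each as $\sqrt{2\log(1/U)}\cos(2\pi U')$ from independent uniform variables.
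\item In each cell $I$, choose the first block $Q$ that maximizes $|\Delta_Q|$. Put $z=z_Q$, and let $\Lambda$ be the derivative of $\bar F_Q$ at $0$. The \emph{environment} consists of all coordinates drawn so far except the chosen reservoirs. It stays fixed.
\item In each cell $I$, let $\sP_0$ be the law of its proxies. Let $\sP_1$ be the product law of the stage-$(k+1)$ variables inside its leaves, both coordinates and proxies. Put $F^0=F_Q$. Let $F^1(v)$ be the value of $\ell$ at the rescaled version of $\bX^{k+1}_I$, again with $v$ in place of $\varrho z_Q$. If $\Lambda$ is invertible, define $u=u^i$ and $W=W^i$ under $\sP_i$ by
\begin{gather}
F^i(\varrho z)=\bar F_Q(0)+\varrho\Lambda\{z+u^i(z)\},\label{defu}\\
W^0=\frac\tau2+\Bigl(\frac{|u^0|}\kappa\Bigr)^p,\qquad W^1=\frac\tau2+\Bigl(\frac{|u^1|}\kappa\Bigr)^p+C_1\sum_{J}\sum_{v\in\mathcal V}\Gamma_J(v).\notag
\end{gather}
Here $J$ runs over the leaves in $I$, and $\Gamma_J(v)$ is the stage-$(k+1)$ penalty with $v$ in place of $\varrho z_Q$.
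\item If $\Lambda$ is invertible and (M) holds, apply Lemma~\ref{swap} to $z$ and the proxies of $I$. Otherwise replace them by a fresh sample from $\gamma\otimes\sP_1$.
\item Merge the stage-$k$ pairs $(\zeta_Q,z_Q)$ into single coordinates by \eqref{split}. The result is $\Xi_{k+1}$.
\end{enumerate}
\end{algo}

The finite grid $\mathcal V\subset[-1,1]^D$ and the constant $C_1$ are chosen so that $\sup_{[-1,1]^D}P\le C_1\sum_{v\in\mathcal V}P(v)$ for every nonnegative polynomial $P$ whose degree is at most that of $\Gamma_J(\cdot)$. They exist by polynomial interpolation.

The \emph{designated} variables of step $k$ are the uniforms $U$ in item~1, together with one uniform $U$ per cell for use in Lemma~\ref{swap}. Their number $M_k\le2^{3n_k}$ is deterministic. Step $k$ is \emph{marked} if one of them is less than $t_k$, where
\[
(1-t_k)^{M_k}=\frac{1-2^{-40n_k}}{1-2^{-40n_{k+1}}}.
\]
Then $t_k\ge2^{-44n_k}$. Let $K$ be the last marked step, with $K=-1$ if there is none. The product telescopes, so $\PP(K\ge k)=2^{-40n_k}$ for $k\ge0$.

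\begin{algo}[Simulation of signatures]\label{whole}\leavevmode
\begin{enumerate}
\item Draw $K$. Draw $\Xi_0$ from the product law.
\item Run steps $0,1,2,\dots$, drawing the designated variables from their conditional law given $K$. For $k<K$ they are unconditioned. For $k>K$ they are uniform on $[t_k,1]$. For $k=K$, first draw the position of the first one below $t_k$, which has a truncated geometric law, and then draw their values.
\item Output the $\bX^k_I$ at each stage. Announce $k^*=\min\{k>K:\Xi_k\text{ is good}\}$.
\end{enumerate}
\end{algo}

Drawing $K$ first changes the order in which randomness is revealed. It does not change the law of the chain.

\subsection{Proof of algorithm}
\begin{lemma}\label{law}
Every $\Xi_k$ has the product law.
\end{lemma}
\begin{proof}
Suppose that $\Xi_k$ does. The choice of blocks involves no reservoir and no proxy. Given the environment, the pairs (chosen reservoir, proxies) of the different cells are therefore independent, each with law $\gamma\otimes\sP_0$. The variables of one cell do not affect the signatures in another. The functions $u^i,W^i$ and the decision in item~4 depend only on the environment. In either case of item~4, each pair is sent independently to $\gamma\otimes\sP_1$. Merging gives the product law at stage $k+1$.
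\end{proof}

\begin{lemma}\label{persist}
If $\Xi_k$ is good and step $k$ is not marked, then $\Xi_{k+1}$ is good and
\[
|\bX^{k+1}_I-\bX^k_I|\le C2^{-N_k}\qquad\text{for all }I\in\cD_{n_k}.
\]
\end{lemma}
\begin{proof}
The coordinates drawn in item~1 are at most $\sqrt{2\log(1/t_k)}\le R$ in absolute value. Fix a cell $I$. We verify the hypotheses of Lemma~\ref{swap}, first for $\sP_0$ and then for $\sP_1$.

The terms of degree at least two in $\bar F_Q(\varrho z)$ have norm at most $\varrho^2|\bar F_Q|$. By \eqref{defu} and Lemma~\ref{penalty}(b),
\[
\frac{|u^0|}\kappa\le\frac{\varrho\|\Lambda^{-1}\|}\kappa\Bigl(\frac{|F_Q-\bar F_Q|}{\varrho^2}+|\bar F_Q|\Bigr)\le R^{-L-3}\Bigl(\frac{|F_Q-\bar F_Q|}{\varrho^2}+R^{L+1}\Bigr).
\]
Since $\Gamma_I\le1$, the right side is at most $1/R$, both for the current proxies and in $L^p(\sP_0)$. As $R^{-p}\le2^{-60n}$, we get $W^0\le1$ and $\E_0W\le\tau$.

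The moments of $u^i$ up to order $p$ have degree at most $Lp$ in each proxy. To compare them, we may replace the proxies by Gaussian terms and use the same Gaussian coefficients for $i=0$ and $i=1$. Fix $v\in[-1,1]^D$. Apply Lemma~\ref{moments}(c) to a leaf, with $T=R$ and with all coefficients outside $\cI_{k+1}$ that are not inside the leaf set to zero. The rescaled signatures of the leaf at stages $k$ and $k+1$ are $O(R^L)$ in every $L^r$, and they differ by $O(R^L2^{-\beta(N_k-n_{k+1})})$.

The cell has $2^{n_{k+1}-n_k}\le2^nR^{-L}$ leaves. Each entry of a product in $G$ is a sum of products of at most $L$ entries of the factors, and $\ell$ has degree $L$. Hence
\[
\|F^0(v)-F^1(v)\|_{L^p}\le C2^{L^2n}2^{-\beta(N_k-n_{k+1})}.
\]
By interpolation in $v$, the same bound holds for the coefficients. Since $\|\Lambda^{-1}\|/(\varrho\kappa)\le2^n$, the choice of $N_k$ gives $\|\,|u^0-u^1|/\kappa\,\|_{L^p}\le2^{-60n}$. Thus the moments in (M) differ by at most $C2^{-60n}\le\tau$, and $\E_1(|u|/\kappa)^p\le(2/R)^p$.

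For $v\in\mathcal V$, all scalar coefficients that affect a leaf $J$ and are not inside it are bounded by $R_k+1\le R_{k+1}$. Lemma~\ref{penalty}(a) at stage $k+1$ gives $\E_1\Gamma_J(v)\le2^{-58n}$. Summing over $J$ and $v$ yields $\E_1W\le\tau$. So (M) holds.

We have $|z|\le R$ and $U\ge t_k>C\tau$, so the conclusion of Lemma~\ref{swap} applies. In particular $\varrho z'\in[-1,1]^D$, and $\Gamma_J(\varrho z')\le W^1\le1$ for every leaf $J$. This bounds the new coordinates inside the leaves by $R_{k+1}$. All other coordinates are bounded by $R_k+1$. Hence $\Xi_{k+1}$ is good.

By \eqref{defu}, the rescaled value of $\ell$ on $I$ changes by at most $C\varrho\|\Lambda\|2^{-N_k}\le2^{-N_k}$. The increment over $I$ does not depend on variables inside $I$. By Lemma~\ref{moments}(a), it changes by at most $CR2^{-4N_k}$. Finally $\|\bX^k_I\|\le1$ by Lemma~\ref{penalty}(b), and the exponential map is locally Lipschitz.
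\end{proof}

\begin{proof}[Proof of Theorem~\ref{sig}(b)--(d)]
By Lemmas~\ref{law} and~\ref{penalty}(a), Markov's inequality and the normal tail bound,
\[
\PP(\Xi_k\text{ is not good})\le2^{3n_k}e^{-R_k^2/2}+2^{n_k}2^{-58n_k}.
\]
If $k^*>k$, then either $K\ge k$ or $\Xi_k$ is not good. This proves (b).

By Lemma~\ref{persist}, all states from $k^*$ on are good. For $k\ge k^*$ and grid points $s<t$ of generation $n_k$, the signature $\bX^k_{s,t}$ is a product of at most $2^{n_k}$ bounded factors. Therefore
\[
|\bX^{k+1}_{s,t}-\bX^k_{s,t}|\le C2^{Ln_k-N_k}.
\]
So $\bX^k_{s,t}$ converges almost surely to a limit $\bX_{s,t}$ for all dyadic $s<t$. Summing the last bound gives (c) with $\bX$ in place of $\bB$.

To identify the limit, fix a dyadic interval $J$. The quantity $|\bX^k_J-\bar\bX^k_J|^2$ has degree two in each proxy. Its expectation thus equals its Gaussian value, which tends to zero by Lemma~\ref{moments}(c). By Lemmas~\ref{law} and~\ref{moments}(c), the family $(\bar\bX^k_J)_J$ converges in finite-dimensional distributions to the signatures of an fBM. Hence $(\bX_J)_J$ has the law of these signatures. Its first level extends to a continuous path $B$, which is an fBM. The lift is a measurable function of the path, so $\bX_J=\bB_J$ almost surely. This proves (c).

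By (c) and Lemma~\ref{penalty}(b), $\|\bB_I\|\le2^{-n_k(H-\delta/2)}$ for $I\in\cD_{n_k}$ and $k\ge k^*$. Here we use the bound $C2^{Ln_k-N_k}$ on $|\bX^k_I-\bB_I|$ just obtained. Let $2^{-n_{k+1}}<t-s\le2^{-n_k}$ with $k\ge k^*$. Up to its endpoints, $[s,t]$ is a union of intervals with disjoint interiors, with at most $2\cdot2^{n_{i+1}-n_i}$ of them in generation $n_{i+1}$ for each $i\ge k$. The norm $\|\cdot\|$ is equivalent to a subadditive one \cite[Chapter 7]{FV}. So
\[
\|\bB_{s,t}\|\le C\sum_{i\ge k}2^{n_{i+1}-n_i}2^{-n_{i+1}(H-\delta/2)}\le C2^{-n_{k+1}(H-3\delta/2)}\le(t-s)^{H-2\delta}.\qedhere
\]
\end{proof}

\subsection{Computational complexity analysis}
The penalties are polynomials of high degree in many variables, and expanding them would be too expensive. The tree structure makes this unnecessary.

\begin{lemma}\label{tree}
In one cell at step $k$, each of the following tasks takes $O(2^{8\delta n_k})$ operations, in every $L^r$: evaluating $\Gamma_I$, $\Delta_Q$, $\Lambda$, $u$ and $W$; computing $\E_iW$ and the moments in (M); sampling from $\sP_i$ or $W\sP_i/\E_iW$.
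\end{lemma}

\begin{proof}[Proof of Theorem~\ref{sig}(a)]
The functions $\tilde\phi_a$ and the proxy law are computed once per stage, in $q^{O(1)}$ operations. Item~1 and the outer paths of all intervals down to generation $n_{k+2}$ cost $2^{n_{k+2}}q^{O(1)}$. By Lemmas~\ref{swap}, \ref{law} and~\ref{tree}, the work in one cell has $L^2$ norm $O(2^{8\delta n_k})$, and there are $2^{n_k}$ cells. Testing $\Xi_{k+1}$ costs $O(2^{(1+8\delta)n_{k+1}})$. Each of these totals is $O(2^{(1+10\delta)n_k})$.
\end{proof}

\section{$\epsilon$-Strong simulation of the SDE}\label{sec:sde}
\begin{assumption}\label{ass}
With $L=\lfloor1/H\rfloor+1$, the functions $\mu$ and $\sigma$ and their derivatives up to order $L$ are continuous and bounded by a known constant.
\end{assumption}

Choose $\delta$ so small that $\alpha=H-2\delta$ satisfies $L\alpha>1$. Let $\omega(s,t)$ be the supremum of $\sum_i\|\bB_{t_i,t_{i+1}}\|^{1/\alpha}$ over partitions of $[s,t]$, and let $\Phi_{s,t}$ be the flow of \eqref{sde}. Regard the columns $\sigma_i$ as vector fields. For a word $w=i_1\cdots i_l$, let $\sigma_w$ be the result of applying the differential operator $\sigma_{i_1}\cdots\sigma_{i_l}$ to the identity map. We need three known facts.
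\begin{itemize}
\item[(R1)] If $\omega(s,t)\le t-s$, then uniformly in $y$,
\[
\Bigl|\Phi_{s,t}(y)-y-\mu(y)(t-s)-\sum_{1\le|w|\le L}\sigma_w(y)\bB^w_{s,t}\Bigr|\le C(t-s)^{1+\alpha}.
\]
\item[(R2)] $\Phi_{s,t}$ has Lipschitz constant at most $C\exp(C\omega(s,t))$.
\item[(R3)] For a suitable constant $c_0$, the largest number of intervals with disjoint interiors on each of which $\omega\ge c_0$ has finite exponential moments of all orders.
\end{itemize}
Facts (R1) and (R2) are \cite[Corollary 10.15 and Theorem 10.26]{FV}, applied to the lift of $(t,B(t))$. In (R1) the Euler remainder is $O((t-s)^{(L+1)\alpha})$. The omitted iterated integrals contain $dt$ and at least one more differential, so they are $O((t-s)^{1+\alpha})$ by \eqref{duhamel} below. For $H\le1/2$, fact (R3) is the tail estimate for the greedy partition in \cite{CLL}, which gives a tail $C\exp(-cx^r)$ with $r>1$. For $H>1/2$, the number in (R3) is at most $\omega(0,1)/c_0$, and Fernique's theorem applies because $1/\alpha<2$.

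\begin{algo}[$\epsilon$-Strong simulation of the SDE]\label{algsde}\leavevmode
\begin{enumerate}
\item Run Algorithm~\ref{whole} with $A=10$ until stage $k^*$.
\item For grid points $s<t$ of generation $n_{k^*}$, compute by dynamic programming the maximum $\hat\omega(s,t)$ of $\sum_i\|\bX^{k^*}_{t_i,t_{i+1}}\|^{1/\alpha}$ over grid partitions of $[s,t]$.
\item Cut $[0,1]$ from left to right into the shortest grid intervals with $\hat\omega\ge C_2$, allowing a smaller value on the last one. Let $M$ be their number, and put $\mathsf G=C_3^M$.
\item Continue Algorithm~\ref{whole} until the first stage $k=k(\epsilon)\ge k^*$ with $\mathsf G2^{-\alpha n_k}\le\epsilon$.
\item With $t_i=i2^{-n_k}$ and $\hat y_0=y_0$, compute
\[
\hat y_{i+1}=\hat y_i+\mu(\hat y_i)2^{-n_k}+\sum_{1\le|w|\le L}\sigma_w(\hat y_i)(\bX^k_{t_i,t_{i+1}})^w.
\]
Output the path $\hat Y_\epsilon$ that equals $\hat y_i$ on $[t_i,t_{i+1})$ and $\hat y_{2^{n_k}}$ at time $1$.
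\end{enumerate}
\end{algo}

\begin{theorem}\label{main}
Let $H\in(1/4,1)$ and $\eta>0$, and suppose that Assumption~\ref{ass} holds. For small $\delta$ and large constants $C_2,C_3$, the outputs of Algorithm~\ref{algsde} satisfy \eqref{goal} almost surely, simultaneously for all $\epsilon\in(0,1]$, with one solution $Y$. The expected cost of producing $\hat Y_\epsilon$ is $O(\epsilon^{-1/H-\eta})$. A smaller tolerance is reached by resuming item~4.
\end{theorem}
\begin{proof}
Let $B$ be the fBM of Theorem~\ref{sig} and $Y$ the solution that it drives. Neither depends on $\epsilon$.

We first compare $\hat\omega$ with $\omega$. By Theorem~\ref{sig}(c) and $L\le4$, the norms $\|\bX^{k^*}_{s,t}\|$ and $\|\bB_{s,t}\|$ differ by at most $C2^{-n_{k^*}}$. This gives $\hat\omega\le C(\omega+1)$. Conversely, any interval splits into at most one grid interval and at most two pieces contained in single cells. By Theorem~\ref{sig}(d), the pieces within cells contribute at most $1$ in total to the sum over a partition. Hence $\omega\le C(\hat\omega+1)$.

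For large $C_2$, every interval in item~3 except possibly the last has $\omega\ge c_0$. By (R3), $\mathsf G$ has finite moments of all orders. Each of these intervals also has $\omega\le C$: removing its last cell leaves $\hat\omega<C_2$, and that cell has $\omega\le1$. By (R2), every map $\Phi_{s,t}$ is $C^M$-Lipschitz.

Write $n=n_{k(\epsilon)}$. By (R1) and Theorem~\ref{sig}(c),(d), we have $|\Phi_{t_i,t_{i+1}}(\hat y_i)-\hat y_{i+1}|\le C2^{-(1+\alpha)n}$. Therefore
\[
|Y(t_j)-\hat y_j|\le\sum_{i<j}\bigl|\Phi_{t_{i+1},t_j}(\Phi_{t_i,t_{i+1}}(\hat y_i))-\Phi_{t_{i+1},t_j}(\hat y_{i+1})\bigr|\le C^{M+1}2^{-\alpha n}.
\]
Within a cell, $Y$ moves by at most $C2^{-\alpha n}$, again by (R1). This proves \eqref{goal} for large $C_3$.

Items~2 and~3 cost $O(2^{3n_{k^*}})$, which has finite expectation by Theorem~\ref{sig}(b). By the same bound and Markov's inequality for $\mathsf G^{40}$,
\[
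\PP(k(\epsilon)>k)\le C2^{-40n_k}+C\min\{1,(\epsilon2^{\alpha n_k})^{-40}\}.
\]
Step $k$ is executed only if $k(\epsilon)>k$, and the cost of item~5 can be charged to the last step. By Theorem~\ref{sig}(a) and the Cauchy--Schwarz inequality, the expected cost is at most
\[
C+C\sum_k2^{(1+10\delta)n_k}\,\PP(k(\epsilon)>k)^{1/2}\le C\epsilon^{-(1+10\delta)/\alpha}.
\]
The last exponent tends to $1/H$ as $\delta\to0$.
\end{proof}

When the whole path is not required, the cost is much smaller.

\begin{corollary}\label{area}
Let $H\in(1/4,1)$, $L\ge2$ and $\eta>0$. The step-$L$ signature $\bB_{0,1}$ has a tolerance-enforced $\epsilon$-strong simulation with expected cost $O(\epsilon^{-\eta})$. The same holds for $Y(1)$ if $\mu=0$ and $\sigma$ has bounded derivatives of all orders, including order zero, with known bounds.
\end{corollary}
\begin{proof}
For $\bB_{0,1}$, stop at the first $k\ge k^*$ with $2^{-An_k}\le\epsilon$. The calculation above bounds the expected cost by $C\epsilon^{-(1+10\delta)/A}$, and $A$ is arbitrary. For $Y(1)$, run Algorithm~\ref{algsde} with a large $L$ and with $A=L+10$. As $\mu=0$, the remainder in (R1) is $C(t-s)^{(L+1)\alpha}$. The error at time $1$ is then at most $\mathsf G2^{-((L+1)\alpha-1)n_k}$. Stop when this is at most $\epsilon$.
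\end{proof}

\subsection{Optimality of the exponent}
The following bound applies to any algorithm that lists the pieces of its output, since each piece takes at least one operation.

\begin{theorem}\label{lower}
Let $H\in(1/4,1)$, let Assumption~\ref{ass} hold, and suppose that $\sigma(y_0)\ne0$. There is $c>0$ such that, for all small $\epsilon$, every random piecewise affine path $\hat Y_\epsilon$ satisfying \eqref{goal} has an expected number of pieces of at least $c\epsilon^{-1/H}$. The path need not be continuous.
\end{theorem}
\begin{proof}
Put $h=\epsilon^{1/H}$ and $\nabla_if=f(ih)-2f((i+\frac12)h)+f((i+1)h)$. The vector $\nabla_iB/\epsilon$ has a nondegenerate normal law that does not depend on $i$ or $\epsilon$. Choose $M_0$ so that
\[
E_i=\{|\sigma(y_0)\nabla_iB|\ge7\epsilon,\ |\nabla_iB|\le M_0\epsilon\}
\]
has a positive probability $2c_1$.

By (R1), $\max_i|\nabla_iY-\sigma(Y(ih))\nabla_iB|=O(h^{\min(2\alpha,1)})=o(\epsilon)$ almost surely. So we can fix $t_0>0$ such that, for small $\epsilon$, the following event has probability at least $1-c_1$: this maximum is at most $\epsilon$, and $\sigma(Y(t))-\sigma(y_0)$ has operator norm at most $1/M_0$ on $[0,t_0]$. On the intersection of this event with $E_i$, we have $|\nabla_iY|\ge5\epsilon$ if $ih\le t_0$. Then $\nabla_i\hat Y_\epsilon\neq0$, so $[ih,(i+1)h]$ contains a breakpoint of $\hat Y_\epsilon$. A breakpoint lies in at most two such intervals. The expected number of breakpoints is thus at least $c_1\lfloor t_0/h\rfloor/2$.
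\end{proof}

\section{Application to multilevel Monte Carlo}\label{sec:mlmc}
Let $g$ be Lipschitz for the supremum norm, and suppose that it can be evaluated on a piecewise constant path in time linear in the number of pieces. We estimate $\E g(Y)$ by the method of Giles \cite{Giles}. Put $D_0=g(\hat Y_1)$ and $D_l=g(\hat Y_{2^{-l}})-g(\hat Y_{2^{1-l}})$, where both paths come from the same run. Then $D_0$ has finite variance, and $|D_l|\le C2^{-l}$ almost surely for $l\ge1$. One copy of $D_l$ has expected cost $O(2^{al})$, where $a=1/H+\eta$.

Use the levels $l\le\lceil\log_2(1/\epsilon)\rceil$, and let $\Sigma=\sum_l2^{(a/2-1)l}$. Average $\lceil\epsilon^{-2}\Sigma\,2^{-(1+a/2)l}\rceil$ independent copies of $D_l$ at each level, and add the averages. The mean square error is $O(\epsilon^2)$, and the expected cost is $O(\epsilon^{-2}\Sigma^2+\epsilon^{-a})$. For small $\eta$, this cost is
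\[
O(\epsilon^{-2})\quad\text{if }H>1/2,\qquad O(\epsilon^{-1/H-\eta})\quad\text{if }1/4<H\le1/2.
\]
In \cite{CDN}, a cost close to $\epsilon^{-2}$ is obtained for SDEs when $H>3/4$. For $H\le1/2$, the multilevel method based on increments of $B$ has an exponent close to $2/(4H-1)$ \cite{BFRS}.

\appendix
\section{Proofs for Section~\ref{sec:exp}}
\subsection{Proof of Lemma~\ref{expansion}}
(a) Let $\psi(t)=c\exp(-1/(t(1-t)))$ on $(0,1)$, and $\psi=0$ elsewhere. For a white noise $\mathsf W$ on $(0,\infty)\times\R$, consider
\[
X(t)=\iint x^{H-1}\Bigl\{\psi\Bigl(\frac{t-y}x\Bigr)-\psi\Bigl(\frac{-y}x\Bigr)\Bigr\}\mathsf W(dx\,dy).
\]
Put $\Theta(u)=\|\psi(\cdot+u)-\psi\|_2^2\le C\min(1,u^2)$. Then
\[
\E|X(t)-X(s)|^2=\int_0^\infty x^{2H-1}\Theta(|t-s|/x)\,dx=|t-s|^{2H}
\]
for the right choice of $c$. So $X$ is a one-dimensional fBM.

Let $e_a$ be the orthonormal Legendre basis on $[1,2]\times[0,1]$, ordered by total degree, and define
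\[
\phi_a(t)=\int_1^2\!\!\int_0^1x^{H-1}\psi\Bigl(\frac{t-y}x\Bigr)e_a(x,y)\,dy\,dx.
\]
The kernel is smooth, so its Legendre coefficients and their $t$-derivatives decay faster than any power of $a$. The boxes $2^{-j}([1,2]\times[i,i+1])$ tile the half-plane. Expanding $\mathsf W$ on each box in the basis $2^je_a(2^jx,2^jy-i)$ gives \eqref{series}, one component at a time.

(b) Take a large fixed $r$. The functions with $a>C\epsilon^{-1/r}$ contribute at most $\epsilon/2$. Interpolate each remaining one by polynomials of degree $r$, at equally spaced nodes, on a dyadic grid of mesh about $c\epsilon^{1/r}$. Derivatives of $e_a$ of order $r$ are $O(a^{Cr})$. A composite quadrature rule of order $r$ and mesh $ca^{-C}\epsilon^{2/r}$ therefore gives the nodal values to within $O(\epsilon^2)$. Set the values at $0$ and $3$ to zero. The total work is $O(\epsilon^{-C'/r})$, with $C'$ independent of $r$.

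(c) By Chow's theorem \cite[Chapter 7]{FV}, every element of $G$ has the form $e^{y_1}\cdots e^{y_m}$ for some $m$ and $y_i\in\R^d$. By Sard's theorem, one of these product maps is a submersion at some point. Append the factor $e^{y_{m+1}}$ with $y_{m+1}=-\sum_{i\le m}y_i$. The map of $m+1$ variables is a submersion at the resulting point. Its first level is $\sum y_i$, so the restriction of $\ell(e^{y_1}\cdots e^{y_{m+1}})$ to $\sum y_i=0$ is a submersion into $\R^D$ there. After a smooth change of time, these polygonal loops form a linear subspace of $C_c^\infty((0,1);\R^d)$.

Now consider the $C^1$ closure of the span of the $\phi_\lambda$ with $\lambda$ inside $[0,1]$. By the Legendre expansion, it contains $\psi((\cdot-y)/x)$ for $(x,y)$ in the corresponding boxes. It therefore contains the convolution of any $f\in C_c^\infty(0,1)$ with $\psi(\cdot/x)$ for small $x$, and hence $f$ itself. The differential of $\ell\circ S$ is continuous in total variation. So it has rank $D$ at some point of the span of finitely many paths $h_i$ of the stated form, in directions within that span. Relabel the $h_i$ so that the first $D$ columns are independent.\qed

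\subsection{Proof of Lemma~\ref{moments}}
(a) At a given time, each level has a bounded number of relevant positions. The levels $j>l_k$ contribute at most $CT2^{-l_kH}$, and the levels $j<-l_k$ at most $CT2^{-l_k(1-H)}$. Replacing $\phi_a$ by $\tilde\phi_a$ contributes at most $CT2^{l_kH}2^{-2l_k}$. Each of these is $O(T2^{-4N_k})$.

(b) At level $g+i$, a bounded number of positions contribute to $h$. Let $f$ be one rescaled basis function at this level, with generator $\phi_a$. Then $\|f\|_\var\le Ca^{-2}2^{-iH}\min(1,2^i)$, and $\|f''\|_{L^1}$ satisfies the same bound multiplied by $2^i$. Since $\|f-f^{(m)}\|_\var\le C\min(\|f\|_\var,2^{-m}\|f''\|_{L^1})$, we get
\[
\|f-f^{(m)}\|_\var\le Ca^{-2}2^{-iH}\min(1,2^i)\min(1,2^{i-m}).
\]
Sum over $a$ and $i\in\mathbb Z$, using $0<H<1$. These bounds also apply to any single term inside $J$.

(c) Let $\tilde B$ be the series with coefficients $\xi$, rescaled to $J$. It is an fBM. The path whose signature is $S^{k,m}$ equals $\tilde B^{(m-g)}+h^{(m-g)}+e$. Here $h$ is the rescaled series with coefficients $\xi'-\xi$, which satisfies the bounds in (b). The path $e$ is the interpolated truncation error, and $\|e\|_\var\le CT2^{m-4N_k}\le CT2^{-3N_k}$ by (a).

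For paths $x,f$ of bounded variation, sorting the iterated integrals by the positions of $df$ gives
\begin{equation}\label{duhamel}
S(x+f)=\sum_{i=0}^L\int_{0<t_1<\dots<t_i<1}S(x)_{0,t_1}\,df(t_1)\,S(x)_{t_1,t_2}\cdots df(t_i)\,S(x)_{t_i,1}.
\end{equation}
Each term is multilinear in $S(x)$, measured in the supremum norm, and in $f$, measured in total variation. At tensor level $l$ it has at most $l$ factors $df$. Take $x=\tilde B^{(m-g)}$ and $f=h^{(m-g)}+e$, and do the same for $k',m'$. All the claims follow from \eqref{WZ}, the bounds on $h$ and $e$, and H\"older's inequality.\qed

\subsection{Proof of Lemma~\ref{proxy}}
We use downward induction on $g$. At $g=N_k$ the polynomial is deterministic. Otherwise, regard the right side of \eqref{rec} as a polynomial of degree at most $L$ in $x_J$ and in the coordinates belonging to $J$. Its coefficients are bilinear in those of $\ba_{J'}$ and $\ba_{J''}$. Using independent proxies for the two halves therefore preserves its coefficient moments up to order $Lp$.

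Now substitute for the coordinates one at a time, using a fixed finitely supported variable with the first $L^2p$ moments of the standard normal law. This preserves the required moments. After each substitution we have a finite law on polynomials in the remaining variables, and there are $q^{O(1)}$ moments to preserve, including total mass. While the support has more points than this, find a linear dependence among their moment vectors and shift the weights along it until one weight vanishes. This is Carath\'eodory's reduction, and it takes $q^{O(1)}$ operations. There are $q^{O(1)}$ coordinates per generation and at most $N_k\le q$ generations.\qed

\section{Proofs for Section~\ref{sec:alg}}
\subsection{Proof of Lemma~\ref{hermite}}
The interpolated path on $Q$ is affine in $(\zeta_Q,v)$. The level-$l$ component of its log-signature is a homogeneous polynomial of degree $l$ in the path. Hence $\Delta_Q$ has degree at most $\nu=\sum_{l\ge2}(l-1)\dim\mathfrak g_l\le LD$ in $\zeta_Q$. Its homogeneous part of degree $\nu$ is obtained by deleting all other terms from the path. This part is deterministic and computable.

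As $k\to\infty$, we have $\varrho\to0$, and the interpolated stage-$k$ versions of the $h_i$ converge to $h_i$ in total variation. So the homogeneous part converges to $\Delta^0$. Choose a monomial $\zeta^{\mathbf m}$ with a nonzero coefficient in $\Delta^0$. Let $\mathsf H$ be the product of the monic Hermite polynomials of degrees $m_i$. For a polynomial $P$ of degree at most $\nu$, the expectation $\E[P(\zeta)\mathsf H(\zeta)]$ is $\mathbf m!$ times the coefficient of $\zeta^{\mathbf m}$ in $P$.\qed

\subsection{Proof of Lemma~\ref{penalty}}
(a) The penalty has degree at most $Lp$ in each proxy, and the term with $\E'$ has the same expectation as the term without it. So we may replace the proxies by Gaussian terms. Apply Lemma~\ref{moments}(c) with $T=R$, to $I$ and to $Q$, for $v$ in a fixed interpolation grid. Since $\ell$ is a polynomial that commutes with dilations, we obtain in every $L^r$
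\[
|\bar F_Q|\le CR^L,\qquad|F_Q-\bar F_Q|\le CR^L2^{-\beta\delta n}\le C\varrho^2/R,\qquad|\Delta_Q|\le CR^{LD}.
\]
The middle inequality uses the choice of $\theta$.

Given the coordinates that are not inside any block, the $2^b$ variables $Z_Q$ are independent. They are centered by Lemma~\ref{hermite}. By the Marcinkiewicz--Zygmund inequality,
\[
\Bigl\|2^{-b}\sum_QZ_Q\Bigr\|_{L^p}\le C2^{-b/2}R^{LD}=C/R.
\]
Thus each of the at most $2^n$ terms of $\Gamma_I$ has expectation at most $CR^{-p}\le C2^{-60n}$.

(b) Since $\Gamma_I\le1$, the average of $\Delta_Q\mathsf H(\zeta_Q)/c_k$ over the blocks is at least $1/2$. As $|\mathsf H(\zeta_Q)|\le CR^{LD}$, the maximizing block has $|\Delta_Q|\ge cR^{-LD}$.

The rescaled version of $\bar\bX^k_I$ has the form $g_-\,\dil_{2^{-bH}}(s(v))\,g_+$, where $s(v)$ is the rescaled signature on $Q$. Neither $g_\pm$ nor the increment of $s(v)$ depends on $v$. Consider the map $\ell(g)\mapsto\ell(g_-gg_+)$ for $g$ with a fixed increment. By the Baker--Campbell--Hausdorff formula, it adds to each level a function of the lower levels. Its Jacobian determinant is therefore $1$, and
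\[
|\det\Lambda|\ge2^{-bLD}|\Delta_Q|\ge cR^{-LD(2LD+3)}.
\]
Also $\|\Lambda\|\le|\bar F_Q|\le R^{L+1}$. Cramer's rule gives $\|\Lambda^{-1}\|\le R^{5L^2D^2}$.

Finally, the rescaled increment on $I$ is at most $CR$ by Lemma~\ref{moments}(a),(b). The rescaled value of $\ell$ is $F_Q(\varrho z_Q)=O(R^{L+1})$. This bounds $\|\bX^k_I\|$.\qed

\subsection{Proof of Lemma~\ref{swap}}
\emph{The density.} Allow $u$ to have complex coefficients with $|u|\le2\kappa$. On the polydisc $|z|\le R+2$ we have $|u(z)|\le CR^{-2}$ and $\|Du(z)\|\le CR^{-3}$. For real $y$ with $|y|\le R+1$, the map $z\mapsto y-u(z)$ is thus a contraction of this polydisc. Its fixed point $z_u(y)$ is analytic in $u$, is real when $u$ is real, and lies within $CR^{-2}$ of $y$. Define
\[
f(u,y)=\frac{\exp\{\frac12\sum_j(y_j^2-z_j^2)\}}{\det(\mathrm{Id}+Du(z))}\quad\text{at }z=z_u(y).
\]
Then $|f-1|\le C/R\le1/2$. For $i=0,1$, let
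\[
\mathcal R_i=\{(z,\omega):W_\omega\le1,\ |z|\le R+2,\ |z+u_\omega(z)|\le R+1\},\qquad\bar f_\omega(y)=f(u_\omega,y)1\{W_\omega\le1\},
\]
where $\omega$ ranges over the outcomes of $\sP_i$ and $\bar f_\omega=0$ if $W_\omega>1$. The set $\mathcal R_i$ contains $\{W\le1,|z|\le R\}$. The change of variables $y=z+u_\omega(z)$ is one-to-one on $\mathcal R_i$. It sends the restriction of $\gamma\otimes\sP_i$ to $\mathcal R_i$ to the measure $\bar f_\omega(y)\gamma(dy)\sP_i(d\omega)$ on $|y|\le R+1$.

\emph{A common lower bound.} Let $\pi(u,y)$ be the Taylor polynomial of $f(\cdot,y)$ at $u=0$ of degree $p-1$. Its coefficients can be computed from $y$ in $O(1)$ operations by formal power series. By Cauchy's estimate, the homogeneous term of degree $j$ in the Taylor series is at most $\frac32(|u|/2\kappa)^j$. If $W\le1$, it follows that $|f-\pi|\le(|u|/\kappa)^p\le W$. If $W>1$, it follows that $|\pi|\le3W$. In both cases
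\begin{equation}\label{sandwich}
|\bar f-\pi|\le3W.
\end{equation}
The coefficients of $\pi$ as a polynomial in $u/\kappa$ are bounded, so (M) gives $|\E_0\pi-\E_1\pi|\le C\tau$. For $|y|\le R+1$, define
\[
m(y)=\min_{i}(\E_i\pi-3\E_iW)-\tau,\qquad c_i(y)=\E_i\pi-3\E_iW-m(y)\in[\tau,C\tau].
\]
These numbers can be computed exactly. Put
\[
e_i(y)=\E_i\bar f-m(y)=c_i(y)+\E_i[\bar f-\pi+3W].
\]
Fix $\bar e=C\tau$ such that $c_i+6\E_iW\le\bar e$ for all $y$. By \eqref{sandwich}, $\tau\le e_i\le\bar e$. Since $\E_i\bar f\ge(1-\tau)/2$, we also have $m\ge1/4$.

We cannot compute $e_i(y)$, but we can toss a coin with heads probability $e_i(y)/\bar e$, by choosing among three actions:
\begin{itemize}
\item with probability $c_i/\bar e$, return heads;
\item with probability $6\E_iW/\bar e$, draw $\omega$ from $W\sP_i/\E_iW$ and return heads with probability $(\bar f-\pi+3W)/(6W)$, and tails otherwise;
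\item with the remaining probability, return tails.
\end{itemize}
Call this \emph{coin $i$}. To \emph{complete} a point $y$ means to draw $\omega'$ from $\bar f_\omega(y)\sP_1(d\omega)/\E_1\bar f$ and to put $z^*=z_{u_{\omega'}}(y)$. Since $\bar f\le3/2$ and $\E_1\bar f\ge1/4$, this is done by rejection with acceptance probability at least $1/6$.

\emph{The procedure.} If $(z,\omega)\in\mathcal R_0$, put $y=z+u_\omega(z)$ and run the following loop. With probability $m/(m+\bar e)$, keep $y$ and stop. Otherwise toss coin $0$; on heads discard $y$ and stop, and on tails repeat. The loop keeps $y$ with probability $m/(m+e_0)=m/\E_0\bar f$. So the kept points have density $m(y)$ with respect to $\gamma$ on $|y|\le R+1$. If $y$ is kept, complete it. We use $U$ for the first decision in the loop, keeping $y$ if $U>\bar e/(m+\bar e)$. In particular, $y$ is kept whenever $U>4\bar e$.

The output obtained so far has a sub-probability law dominated by $\gamma\otimes\sP_1$. The missing part is the sum of two measures:
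\begin{itemize}
\item[(i)] the restriction of $\gamma\otimes\sP_1$ to the complement of $\mathcal R_1$;
\item[(ii)] the measure obtained by completing a point with density $e_1(y)$ with respect to $\gamma$ on $|y|\le R+1$.
\end{itemize}
Their total mass equals the probability that no $y$ was kept. In that event we sample $(z^*,\omega')$ from their normalized sum by rejection, as follows.

Put $W'=W+\sum_j(z_j/R)^p$. Then $W'\ge1$ off $\mathcal R_1$, and its mean $w$ under $\gamma\otimes\sP_1$ is known and at most $C\tau$. With probability $w/(w+\bar e)$, draw from $W'(\gamma\otimes\sP_1)/w$, which is a mixture of laws that we can sample. Accept the draw with probability $1/W'$ if it lies off $\mathcal R_1$, and reject it otherwise. With the remaining probability, draw $y$ from $\gamma$; if $|y|\le R+1$ and coin $1$ shows heads, accept $y$ and complete it. Repeat until a draw is accepted. The measure (ii) has mass at least $\tau/2$, so the acceptance probability is bounded below by a constant.

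We now have $(z^*,\omega')\sim\gamma\otimes\sP_1$ exactly. If $U>4\bar e$ and the input lies in $\mathcal R_0$, then $W_{\omega'}\le1$, $|z^*|<R+2$ and $z^*+u_{\omega'}(z^*)=y$.

\emph{Avoiding exact roots.} The fixed point $z_u(y)$ is not available exactly, but $O(j)$ iterations give it to within $2^{-j}$. Every decision that involves $f$ compares a fresh uniform variable with a number that can be approximated in this way. As $W\ge\tau/2$, such a decision takes $O(\log(1/\tau))$ iterations plus a number with a geometric tail.

If $|z^*|<R+2$, we determine only the dyadic cube of side $2^{-N}$ that contains $z^*$. We then draw $z'$ from $\gamma$ conditioned on that cube, by rejection from the uniform law. If $|z^*|\ge R+2$, then $z^*$ came from (i) and is known exactly, and we put $z'=z^*$. This kernel preserves $\gamma$, so $(z',\omega')\sim\gamma\otimes\sP_1$. When $W_{\omega'}\le1$, it changes $z^*+u_{\omega'}(z^*)$ by at most $2^{1-N}$. Since $z^*$ is normal, locating its cube takes $O(N)$ iterations plus a number with a geometric tail. All loops stop at each round with probability bounded below, which gives the cost bound.\qed

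\subsection{Proof of Lemma~\ref{tree}}
Consider the dyadic tree below the cell, down to the generation of the proxies. Call a family of random vectors $(\mathbf v_J)$ on this tree \emph{recursive} if it has the following properties.
\begin{itemize}
\item The vectors have dimension $q^{O(1)}$ and have one entry equal to $1$.
\item At a terminal node, the entries are polynomials of bounded degree in the coefficients of its proxy.
\item At any other node, $\mathbf v_J$ is a bilinear function of $\mathbf v_{J'}$ and $\mathbf v_{J''}$, whose coefficients are polynomials of bounded degree in the coordinates belonging to $J$.
\end{itemize}
By independence, the conditional expectations of a recursive family given any subset of the variables obey a recursion of the same form. They can be computed with $q^{O(1)}$ operations per node.

By \eqref{rec}, the coefficients of the map from the outer path of $J$ to its rescaled signature form a recursive family. The same holds for the interpolated signature, and after inserting the variable $v$ in a block. Direct sums and tensor products of recursive families are recursive. Thus a polynomial of bounded degree in finitely many such vectors is a linear function of one recursive vector. A coordinate, or a polynomial in the outer path such as $Z_Q$, can be passed to the parent by substituting for the outer path. Such entries can also be added over the two children, since each vector has an entry $1$. This covers $\sum_QZ_Q$. Taking $\E'$ only replaces the terminal vectors by their means.

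It follows that each quantity in the lemma is a sum of at most $mq^{O(1)}$ linear functions of recursive vectors, where $m=2^{n_{k+2}-n_k}$. The tree has $O(m)$ nodes. So the value of the quantity, or its conditional expectation given any subset of the variables, costs $m^2q^{O(1)}$.

To sample from $W\sP_i/\E_iW$, draw the $mq^{O(1)}$ variables one at a time. The conditional law of the next variable is its original law, weighted by a conditional expectation of $W$. For a proxy, compute the weight at each of its $q^{O(1)}$ values. For a coordinate, the weight is a nonnegative polynomial $P$ of bounded degree, which we find by interpolation. Equivalence of norms on such polynomials gives $P(t)\le C(1+t^2)^{\deg P}\,\E P(\chi)$ for a standard normal $\chi$. Rejection from the normal law of variance $2$ therefore has acceptance probability bounded below. The total cost is $m^3q^{O(1)}=O(2^{8\delta n_k})$.\qed

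\end{document}
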